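\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\s{\subseteq}
\newcommand\ch{\textsf{\textup{CH}}}
\newcommand\gch{\textsf{\textup{GCH}}}
\renewcommand{\mid}{\mathrel{|}\allowbreak}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\H}{\operatorname{H}}

\title{Killing diamond on a Kurepa tree by fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
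\begin{abstract}
Kostana, Rinot and Shelah proved that diamond may fail on a Kurepa tree, and that the tree may be taken to be rigid or homogeneous.
We give a self-contained proof of their theorem by a single fusion argument.
It makes no use of $\diamondsuit^+$, Souslin trees, side conditions, or the iteration theory of proper forcing.
\end{abstract}
\maketitle

\section{Introduction}
Jensen's principle $\diamondsuit$ provides a sequence $\langle t_\alpha\mid\alpha<\omega_1\rangle$ that guesses every function $f:\omega_1\rightarrow2$,
in the sense that $f\restriction\alpha=t_\alpha$ for stationarily many $\alpha$.
Motivated by a result of Shelah \cite{Sh80}, Kostana, Rinot and Shelah \cite{KRS} considered the weakening in which only the branches of a given tree have to be guessed.

\begin{defn} A \emph{binary $\aleph_1$-tree} is a set $T\s{}^{<\omega_1}2$, closed under initial segments, whose levels $T_\alpha:=T\cap{}^\alpha2$ are countable and nonempty for all $\alpha<\omega_1$.
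A \emph{branch} of $T$ is a function $f:\omega_1\rightarrow2$ whose proper initial segments all lie in $T$. The tree is:
\begin{itemize}
\item \emph{Kurepa} iff it has at least $\aleph_2$ branches;
\item \emph{rigid} iff the identity is the only automorphism of $(T,{\s})$;
\item \emph{homogeneous} iff its automorphisms act transitively on each level;
\item \emph{uniformly homogeneous} iff $u\cup(v\restriction[\alpha,\beta))\in T$ whenever $\alpha<\beta$, $u\in T_\alpha$ and $v\in T_\beta$ (see \cite[\S2]{RYY}).
\end{itemize}
\end{defn}

\begin{defn}[\cite{KRS}] For a binary $\aleph_1$-tree $T$, $\diamondsuit(T)$ holds iff some sequence in $\prod_{\alpha<\omega_1}T_\alpha$ guesses every branch of $T$.
\end{defn}

This is a very weak requirement. By \cite{KRS}, it is compatible with Martin's axiom, and it holds for a Kurepa tree as soon as another Kurepa tree has more branches.
The main result of that paper is that it can nevertheless fail.

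\begin{mainthm}[Kostana--Rinot--Shelah, {\cite[Theorem~C]{KRS}}]\label{thma}
Consistently, there is a binary Kurepa tree $T$ for which $\diamondsuit(T)$ fails. One may require $T$ to be rigid, and one may instead require it to be homogeneous.
\end{mainthm}

The proof in \cite[\S4]{KRS} starts from a $\diamondsuit^+$ construction of an Aronszajn tree with $\aleph_2$ many subtrees whose finite products are Souslin.
A poset with models as side conditions adds a branch through one of these subtrees. This poset is shown to be proper and to keep the remaining products Souslin,
and it is then iterated using Shelah's theory of proper forcing and the preservation theorem for Souslin trees of Abraham--Shelah \cite{AS} and Miyamoto \cite{Mi}.

Here we prove the following from the basic facts about forcing alone. Its hypothesis is a consequence of $\gch$, so Theorem~\ref{thma} follows.

\begin{mainthm}\label{thmb} Suppose that $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$.
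In some cardinal-preserving forcing extension, there are binary Kurepa trees $T$ and $R$ such that:
\begin{itemize}
\item $T$ is homogeneous and uniformly homogeneous;
\item $R$ is rigid;
\item $\diamondsuit(T)$ and $\diamondsuit(R)$ both fail.
\end{itemize}
\end{mainthm}

As in \cite{KRS}, we add, for each potential diamond sequence, a branch and a club on which the two disagree.
The difficulty is to close off a construction at a limit level $\delta$, because we must commit to countably many nodes of height $\delta$ before the guess at $\delta$ is known.
Our solution is to leave a single bit of each branch open, while giving all the candidates for that branch a common tail.
The common tail keeps the level countable, and the open bit is later set to disagree with the guess.

Several ingredients are borrowed. Adding the tree together with its branches by countable conditions goes back to Stewart (see \cite{Je}).
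Finitely branching trees of conditions appear in Shelah's work on uniformization \cite{Sh77,Sh80}, which is closest in spirit to our argument, and in Baumgartner and Laver's iteration of Sacks forcing \cite{BL}.
Copying a tail from one condition to the others is familiar from Silver forcing.
Obtaining homogeneity by enlarging the tree, and rigidity by stretching it, follows \cite{KRS}, though the details here are different.

\subsection{Organization of this paper}
In Section~\ref{sec2}, we reduce Theorem~\ref{thmb} to the existence of a certain family of subsets of $\omega_1$.
In Section~\ref{sec3}, we force such a family. The heart of the paper is Lemma~\ref{fusion}.

\section{Warm up}\label{sec2}
\subsection{Algebras}
By an \emph{algebra on} a countable ordinal $\alpha$ we mean a countable Boolean subalgebra of $\mathcal P(\alpha)$ that contains every ordinal $\le\alpha$.
An algebra $B$ on $\beta\ge\alpha$ \emph{extends} an algebra $A$ on $\alpha$ iff $B\cap\mathcal P(\alpha)=A$.
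For a countable $X\s\mathcal P(\beta)$, let $\alg_\beta(X)$ be the least algebra on $\beta$ that includes $X$.
The map $x\mapsto x\cap\alpha$ is a Boolean homomorphism that sends any algebra $B$ on $\beta$ onto $B\cap\mathcal P(\alpha)$. Therefore,
\begin{equation}\label{trace}
\alg_\beta(X)\text{ extends }\alg_\alpha(\{x\cap\alpha\mid x\in X\})\text{ for all }\alpha\le\beta.
\end{equation}
In particular, if $A$ is an algebra on $\alpha\le\beta$, then $\alg_\beta(A)$ extends $A$.

\subsection{From families to trees}
\begin{defn} A family $\mathcal F\s\mathcal P(\omega_1)$ is:
\begin{itemize}
\item \emph{thin} iff $\{b\cap\alpha\mid b\in\mathcal F\}$ is countable for every $\alpha<\omega_1$;
\item \emph{evasive} iff for every sequence $\langle t_\alpha\mid\alpha<\omega_1\rangle$ of subsets of $\omega_1$, there is a $b\in\mathcal F$ such that $b\cap\alpha\neq t_\alpha$ for club many $\alpha$.
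\end{itemize}
\end{defn}

\begin{lemma}\label{trees} If there is a thin evasive family, then there are trees $T$ and $R$ as in Theorem~\ref{thmb}.
\end{lemma}
\begin{proof} Let $\mathcal F$ be thin and evasive. Replace each $b\in\mathcal F$ by $b':=\{2\cdot\beta\mid\beta\in b\}$.
The family remains thin, since $b\cap\alpha$ determines $b'\cap\alpha$.
It remains evasive, since for limit $\alpha$, $b'\cap\alpha=t_\alpha$ implies $b\cap\alpha=\{\beta\mid2\cdot\beta\in t_\alpha\}$.
So we may assume that no member of $\mathcal F$ contains two consecutive ordinals.

Let $A_\alpha:=\alg_\alpha(\{b\cap\alpha\mid b\in\mathcal F\})$, and let $T_\alpha\s{}^\alpha2$ consist of the characteristic functions of the members of $A_\alpha$.
Let $T:=\bigcup_{\alpha<\omega_1}T_\alpha$, and let $R$ consist of the nodes of $T$ that do not take the value $1$ at two consecutive ordinals.
By \eqref{trace}, $T$ and $R$ are binary $\aleph_1$-trees.
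The characteristic function of each $b\in\mathcal F$ is a branch of both, so diamond fails on both.
This makes them Kurepa, because any $\aleph_1$ branches can be guessed, by devoting pairwise disjoint stationary sets to them.

Given $u,v\in T_\alpha$, the set $d$ on which they differ is in $A_\alpha$, so $d\cap\beta\in A_\beta$ for all $\beta<\omega_1$.
Flipping the values on $d$ is thus an automorphism of $T$, and it sends $u$ to $v$.
Also, $x\cup(y\setminus\alpha)\in A_\beta$ whenever $\alpha<\beta$, $x\in A_\alpha$ and $y\in A_\beta$. So $T$ is homogeneous and uniformly homogeneous.

Finally, a node of $R$ has one immediate successor in $R$ if it ends with $1$, and two otherwise.
So an automorphism of $R$ that fixes $u$ cannot exchange $u{}^\smallfrown0$ and $u{}^\smallfrown1$.
As a node of limit height is the union of its predecessors, an induction on the height shows that $R$ is rigid.
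\end{proof}

\section{Forcing a thin evasive family}\label{sec3}
Throughout this section, we assume $\ch$ and $2^{\aleph_1}=\aleph_2$. The symbols $\omega_1$ and $\omega_2$ refer to the cardinals of the ground model.
A \emph{limit point} of a set of ordinals $c$ is any $\beta>0$ with $\sup(c\cap\beta)=\beta$.

\subsection{The forcing}
Fix a list $\langle\tau_\xi\mid\xi<\omega_2\rangle$ in which every element of $\H_{\omega_2}$ occurs cofinally often.
We define notions of forcing $\mathbb P_\gamma$ by recursion on $\gamma\le\omega_2$.
For $\xi<\omega_2$, it will be the case that $\mathbb P_\xi\in\H_{\omega_2}$, and once $\mathbb P_\xi$ is defined we fix two more objects:
\begin{itemize}
\item $\dot t_\xi$ is $\tau_\xi$ if the latter is a $\mathbb P_\xi$-name for a subset of $\omega_1\times\omega_1$, and is $\check\emptyset$ otherwise.
We write $\dot t_{\xi,\beta}$ for the name of $\{\epsilon\mid(\beta,\epsilon)\in\dot t_\xi\}$.
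\item $N_\xi\prec\H_{\omega_2}$ has size $\aleph_1$, is closed under countable sequences, and contains $\mathbb P_\xi$ and $\dot t_\eta$ for all $\eta\le\xi$.
\end{itemize}
Such an $N_\xi$ exists by $\ch$, and it includes $\H_{\omega_1}$. Its only purpose is to limit the number of names that conditions may use.

\begin{defn}\label{poset} A condition $p\in\mathbb P_\gamma$ consists of an algebra $A_p$ on a countable ordinal $\alpha_p$, called the \emph{height} of $p$,
a countable set $\supp(p)\s\gamma$, and an \emph{entry} $p(\xi)=(\dot x_{p,\xi},\dot c_{p,\xi})$ for each $\xi\in\supp(p)$.
Write $p\restriction\xi$ for the result of keeping $A_p$ and the entries below $\xi$.
For every $\xi\in\supp(p)$, we require that $p\restriction\xi\in\mathbb P_\xi$, that $\dot x_{p,\xi}$ and $\dot c_{p,\xi}$ are $\mathbb P_\xi$-names in $N_\xi$, and that $p\restriction\xi$ forces:
\begin{enumerate}
\item[(a)] $\dot x_{p,\xi}\in A_p$ and $\dot c_{p,\xi}\s\alpha_p$;
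\item[(b)] $\dot x_{p,\xi}\cap\beta\neq\dot t_{\xi,\beta}$ for every limit point $\beta$ of $\dot c_{p,\xi}$.
\end{enumerate}
We let $q\le p$ iff $A_q$ extends $A_p$, $\supp(q)\supseteq\supp(p)$, and for every $\xi\in\supp(p)$,
\begin{equation}\label{order}
q\restriction\xi\Vdash``\dot x_{q,\xi}\cap\alpha_p=\dot x_{p,\xi}\text{ and }\dot c_{q,\xi}\cap\alpha_p=\dot c_{p,\xi}".
\end{equation}
\end{defn}

By induction on $\gamma$, this is a preorder. For $\eta\le\gamma$ we have $\mathbb P_\eta\s\mathbb P_\gamma$, the map $p\mapsto p\restriction\eta$ is order-preserving, and $p\le p\restriction\eta$.
By $\ch$, $|\mathbb P_\xi|\le\aleph_1$ for $\xi<\omega_2$, so that indeed $\mathbb P_\xi\in\H_{\omega_2}$. Put $\mathbb P:=\mathbb P_{\omega_2}$.

\begin{lemma}\label{extend} Suppose that $\eta\le\gamma$, $p\in\mathbb P_\gamma$, and $r\le p\restriction\eta$ in $\mathbb P_\eta$.
For each $\xi\in\supp(p)\setminus\eta$, let $z_\xi\in A_r$ and $d_\xi\in[\alpha_r]^{<\omega}$ be disjoint from $\alpha_p$.
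Let $q$ be obtained by appending to $r$ the entries
$$q(\xi):=(\dot x_{p,\xi}\cup\check z_\xi,\ \dot c_{p,\xi}\cup\check d_\xi)\qquad(\xi\in\supp(p)\setminus\eta).$$
Then $q$ is a condition extending both $p$ and $r$.
\end{lemma}
\begin{proof} We show by induction on $\xi\ge\eta$ that $q\restriction\xi$ is a condition extending $p\restriction\xi$.
If this holds at $\xi\in\supp(p)$, then $q\restriction\xi$ forces (a) for $q(\xi)$, because $A_p\s A_r$.
It also forces (b) and \eqref{order}, because nothing was changed below $\alpha_p$ and no limit point was added.
\end{proof}

Taking all $z_\xi$ and $d_\xi$ to be empty, we see that $\mathbb P_\eta$ is a complete suborder of $\mathbb P_\gamma$,
and that an equality between $\mathbb P_\eta$-names that is forced by $p$ is forced by $p\restriction\eta$.
The lemma also lets us add any missing $\xi$ to the support of $p$, with the entry $(\check\emptyset,\check\emptyset)$ (take $\eta:=\xi+1$),
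and raise the height of $p$ to any countable $\beta>\alpha_p$ (take $\eta:=0$ and $A_r:=\alg_\beta(A_p)$).

\begin{lemma}\label{cc} $\mathbb P$ has the $\aleph_2$-cc.
\end{lemma}
\begin{proof} Let $\langle p_\gamma\mid\gamma<\omega_2\rangle$ be conditions. If $\gamma$ has cofinality $\omega_1$, then $p_\gamma\restriction\gamma\in\mathbb P_\eta$ for some $\eta<\gamma$.
By Fodor's lemma and since $|\mathbb P_\eta|\le\aleph_1$, the condition $p_\gamma\restriction\gamma$ is the same for stationarily many $\gamma$.
Pick two such ordinals $\gamma<\gamma'$ with $p_\gamma\in\mathbb P_{\gamma'}$.
Then $p_\gamma\le p_{\gamma'}\restriction\gamma'$, so $p_\gamma$ and $p_{\gamma'}$ are compatible by Lemma~\ref{extend}.
\end{proof}

\begin{lemma}\label{member} Suppose that $G\s\mathbb P_\gamma$ is generic, $q\in G$, $p\in\mathbb P_\gamma$, $A_q$ extends $A_p$, and $\supp(q)\supseteq\supp(p)$.
If the two equalities in \eqref{order} are true in $V[G]$ for every $\xi\in\supp(p)$, then $p\in G$.
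\end{lemma}
\begin{proof} Pick $r\le q$ in $G$ that forces all of these equalities. Those at $\xi$ are then forced by $r\restriction\xi$. Together with $r\le q$, this gives $r\le p$.
\end{proof}

\subsection{Fusion}
\begin{lemma}\label{fusion} Suppose that $p\in\mathbb P$ and that $\langle D_n\mid n<\omega\rangle$ are dense open subsets of $\mathbb P$.
There are sets $E_n\s D_n$ with $|E_n|\le2^{n+1}$, and a condition forcing that the generic filter contains $p$ and meets every $E_n$.
\end{lemma}
\begin{proof} We shall choose distinct ordinals $\xi_k<\omega_2$, increasing ordinals $\delta_k<\omega_1$, and conditions $p_s$ for $s\in{}^{<\omega}2$.
The value $s(k)$ will determine whether $\delta_k$ belongs to the set added at coordinate $\xi_k$.

Suppose that $\xi_k$ and $\delta_k$ are given for all $k<n$. For $s,u\in{}^n2$, write $s\sim_\xi u$ iff $s(k)=u(k)$ whenever $\xi_k\le\xi$.
Call a family of conditions $\langle p_s\mid s\in{}^n2\rangle$ an \emph{$n$-system} iff:
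\begin{enumerate}
\item[(i)] all $p_s$ have the same algebra $A$, and their height exceeds each $\delta_k$, $k<n$;
\item[(ii)] if $s\sim_\xi u$, then the entries $p_s(\xi)$ and $p_u(\xi)$ are equal or both undefined;
\item[(iii)] for each $k<n$ there is a $y\in A$ such that, for all $s$, $\xi_k\in\supp(p_s)$ and
$$p_s\restriction\xi_k\Vdash``\dot x_{p_s,\xi_k}\setminus(\delta_k+1)=y,\text{ and }\delta_k\in\dot x_{p_s,\xi_k}\text{ iff }s(k)=1".$$
\end{enumerate}

\begin{claim}\label{step} Given an $n$-system $\langle p_s\mid s\in{}^n2\rangle$, some $u\in{}^n2$ and a dense open set $D$,
there is an $n$-system $\langle p'_s\mid s\in{}^n2\rangle$ such that $p'_u\in D$ and $p'_s\le p_s$ for all $s$.
\end{claim}
\begin{proof} Let $\alpha$ be the common height of the $p_s$, and pick $r\le p_u$ in $D$.
Go through the ordinals $\xi_k$, $k<n$, from the largest to the smallest. At each of them, extend $r\restriction\xi_k$ so as to decide $\dot x_{r,\xi_k}$,
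and use Lemma~\ref{extend} to retain the entries from $\xi_k$ on.
We may thus assume that for every $k<n$ there is a $z_k\in A_r$ with $r\restriction\xi_k\Vdash\dot x_{r,\xi_k}=z_k$.

Let $p'_s$ have the algebra $A_r$ and the following entries:
\begin{itemize}
\item if $s\sim_\xi u$, then $p'_s$ agrees with $r$ at $\xi$;
\item otherwise, $p'_s$ agrees with $p_s$ at $\xi$, except that for $\xi=\xi_k$ with $k<n$, we add the set $z_k\setminus\alpha$ to $\dot x_{p_s,\xi}$.
\end{itemize}
The set of $\xi$ with $s\sim_\xi u$ is an ordinal $\eta\le\omega_2$, and $r\restriction\eta\le p_u\restriction\eta=p_s\restriction\eta$.
So, by Lemma~\ref{extend}, $p'_s$ is a condition extending $p_s$. Also, $p'_u=r\in D$.
Clause~(i) is clear, and (ii) holds because the definition of $p'_s(\xi)$ depends only on the $\sim_\xi$-class of $s$.
In both cases of that definition,
$$p'_s\restriction\xi_k\Vdash\dot x_{p'_s,\xi_k}=\dot x_{p_s,\xi_k}\cup(z_k\setminus\alpha),$$
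where in the first case we use $r\le p_u$ and $p_u(\xi_k)=p_s(\xi_k)$.
So, if $y$ witnesses (iii) at $k$ for the old system, then $y\cup(z_k\setminus\alpha)$ witnesses it for the new one.
\end{proof}

Start with $p_\emptyset:=p$. Given the $n$-system $\langle p_s\mid s\in{}^n2\rangle$, let $B_n$ be its algebra and $\delta_n$ its height, and pick a new ordinal $\xi_n$.
For $s\in{}^n2$ and $i<2$, extend $p_s$ as follows: add $\xi_n$ to the support if it is missing, pass to the algebra $\alg_{\delta_n+1}(B_n)$, and if $i=1$, add $\delta_n$ to the first name at $\xi_n$.
Indexed by $s{}^\smallfrown i$, these conditions form an $(n+1)$-system.
Applying Claim~\ref{step} once for each index, we get an $(n+1)$-system with
$$p_{s{}^\smallfrown i}\le p_s\quad\text{and}\quad p_{s{}^\smallfrown i}\in D_n.$$
Put $E_n:=\{p_s\mid s\in{}^{n+1}2\}$. As supports are countable, the usual bookkeeping lets us pick the $\xi_n$ so that $I:=\{\xi_n\mid n<\omega\}$ covers the supports of all the $p_s$.

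We now define a limit condition $q$, of height $\delta:=\sup_n\delta_n$ and with support $I$.
For $k<n$, let $y_{k,n}\in B_n$ witness (iii) at $k$ for the $n$-system, and put $y_k:=\bigcup_{n>k}y_{k,n}$.
Then $y_k\cap\delta_n$ equals $y_{k,n}$ for $n>k$, and is empty for $n\le k$. So, by \eqref{trace}, the algebra
$$A_q:=\alg_\delta\bigl(\textstyle\bigcup_{n<\omega}B_n\cup\{y_k\mid k<\omega\}\bigr)$$
extends every $B_n$.

For $\gamma\le\omega_2$ and a generic $G\s\mathbb P_\gamma$, define $\sigma_G:\omega\rightarrow2$ by
$$\sigma_G(k)=1\iff\xi_k\le\gamma\text{ and }\delta_k\notin\dot t_{\xi_k,\delta}[G],$$
and write $p^G_n:=p_{\sigma_G\restriction n}$. This is a decreasing sequence of conditions.
By (ii), for every $\xi\le\gamma$, the entry $p^G_n(\xi)$ is unchanged if $G$ is replaced by $G\cap\mathbb P_\xi$.

For $\xi=\xi_k$, let $\dot x_{q,\xi}$ and $\dot c_{q,\xi}$ be $\mathbb P_\xi$-names such that, for every generic $H\s\mathbb P_\xi$,
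$$\dot x_{q,\xi}[H]=\bigcup_{n>k}\dot x_{p^H_n,\xi}[H]\quad\text{and}\quad\dot c_{q,\xi}[H]=\bigcup_{n>k}\dot c_{p^H_n,\xi}[H].$$
Such names can be defined from $\mathbb P_\xi$, $\delta$, the countable array of the entries $p_s(\xi)$, and the sequence $\langle(\delta_j,\dot t_{\xi_j})\mid j<\omega,\ \xi_j\le\xi\rangle$.
All of these lie in $N_\xi$, so we may take the names in $N_\xi$.

\begin{claim}\label{limit} For every $\gamma\le\omega_2$, $q\restriction\gamma$ is a condition, and every generic $G\s\mathbb P_\gamma$ that contains it also contains $p^G_n\restriction\gamma$ for all $n$.
\end{claim}
\begin{proof} We argue by induction on $\gamma$. Consider any $\xi=\xi_k<\gamma$ and any generic $H\s\mathbb P_\xi$ containing $q\restriction\xi$.
Let $(x,c)$ and $t_\beta$ be the interpretations by $H$ of $q(\xi)$ and $\dot t_{\xi,\beta}$.
Let $(x_n,c_n)$ be the interpretation of $p^H_n(\xi)$ whenever this entry is defined, as it is for all $n>k$.
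By the induction hypothesis, $H$ contains every $p^H_n\restriction\xi$. Since the $p^H_n$ are decreasing, it follows that
\begin{equation}\label{agree}
x\cap\delta_n=x_n\quad\text{and}\quad c\cap\delta_n=c_n.
\end{equation}

Clearly $c\s\delta$, and by (iii), $x=x_{k+1}\cup y_k\in A_q$. This gives Clause~(a) of Definition~\ref{poset}.
For Clause~(b), let $\beta$ be a limit point of $c$.
If $\beta<\delta$, then for a large $n$, $\beta$ is a limit point of $c_n$, so $x\cap\beta=x_n\cap\beta\neq t_\beta$.
If $\beta=\delta$, then $x\neq t_\delta$, because (iii) gives
$$\delta_k\in x\iff\sigma_H(k)=1\iff\delta_k\notin t_\delta.$$
Thus $q\restriction\gamma$ is a condition.

Now let $G\s\mathbb P_\gamma$ be a generic filter containing $q\restriction\gamma$, and let $n<\omega$.
Applying \eqref{agree} with $H:=G\cap\mathbb P_\xi$ for each $\xi\in\supp(p^G_n)\cap\gamma$, we see that $q\restriction\gamma$ and $p^G_n\restriction\gamma$ satisfy the hypotheses of Lemma~\ref{member}.
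Hence $p^G_n\restriction\gamma\in G$.
\end{proof}

By the case $\gamma=\omega_2$, any generic $G\s\mathbb P$ that contains $q$ contains $p^G_0=p$, as well as $p^G_{n+1}\in E_n$ for all $n$.
\end{proof}

\begin{cor}\label{cardinals} For every function $f:\omega\rightarrow\omega_1^V$ in a $\mathbb P$-generic extension, there is a function $S\in V$ such that $f(n)\in S(n)$ and $|S(n)|\le2^{n+1}$ for all $n$.
Consequently, $\mathbb P$ preserves all cardinals.
\end{cor}
\begin{proof} Let $p$ force that $\dot f$ is such a function, and apply Lemma~\ref{fusion} with $D_n$ the set of conditions that decide $\dot f(n)$ or are incompatible with $p$.
Letting $S(n)$ be the set of values decided by members of $E_n$, we get an extension of $p$ forcing that $S$ is as required.
So $\omega_1$ is preserved, and the larger cardinals are preserved by Lemma~\ref{cc}.
\end{proof}

\subsection{The generic family}
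In view of Lemma~\ref{trees} and Corollary~\ref{cardinals}, the next theorem yields Theorem~\ref{thmb}.

\begin{thm}\label{main} $\mathbb P$ forces that there is a thin evasive family.
\end{thm}
\begin{proof} Let $G\s\mathbb P$ be generic. For $\xi<\omega_2$, let $b_\xi$ and $c_\xi$ be the unions of the sets $\dot x_{p,\xi}[G]$ and $\dot c_{p,\xi}[G]$, respectively, over all $p\in G$ with $\xi\in\supp(p)$.
For every such $p$,
$$b_\xi\cap\alpha_p=\dot x_{p,\xi}[G]\quad\text{and}\quad c_\xi\cap\alpha_p=\dot c_{p,\xi}[G].$$
By Lemma~\ref{extend} and genericity, there are such $p$ of arbitrarily large height, and $c_\xi$ is unbounded in $\omega_1$.
We show that $\{b_\xi\mid\xi<\omega_2\}$ is thin and evasive.

Given $\alpha<\omega_1$, fix $p\in G$ with $\alpha_p\ge\alpha$. For any $\xi<\omega_2$, there is a $q\le p$ in $G$ with $\xi\in\supp(q)$,
and then $b_\xi\cap\alpha\in A_q\cap\mathcal P(\alpha)\s A_p$. As $A_p$ is countable, the family is thin.

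Next, let $\langle t_\beta\mid\beta<\omega_1\rangle\in V[G]$ be a sequence of subsets of $\omega_1$.
By Lemma~\ref{cc}, the set $\{(\beta,\epsilon)\mid\epsilon\in t_\beta\}$ has a nice name $\tau$ that involves at most $\aleph_1$ conditions.
So $\tau\in\H_{\omega_2}$, and $\tau$ is a $\mathbb P_\xi$-name for all sufficiently large $\xi<\omega_2$. Pick such a $\xi$ with $\tau_\xi=\tau$.
By Clause~(b) of Definition~\ref{poset}, $b_\xi\cap\beta\neq t_\beta$ for every limit point $\beta<\omega_1$ of $c_\xi$. These $\beta$ form a club, so the family is evasive.
\end{proof}

\subsection{Ramifications}
The bound in Corollary~\ref{cardinals} shows that the failure of diamond on a Kurepa tree does not require any cardinal in Cicho\'n's diagram to be large.

\begin{cor} The conclusion of Theorem~\ref{thmb} is consistent with $\cof(\mathcal N)=\aleph_1$, where $\mathcal N$ is the ideal of Lebesgue null sets.
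\end{cor}
\begin{proof} By Bartoszy\'nski's characterization (see \cite[\S2.3]{BJ}), $\cof(\mathcal N)$ is the least size of a family $\mathcal S\s\prod_{n<\omega}[\omega]^{\le2^{n+1}}$
such that for every $f:\omega\rightarrow\omega$ there is an $S\in\mathcal S$ with $f(n)\in S(n)$ for all but finitely many $n$.
By Corollary~\ref{cardinals}, the $\aleph_1$ many ground model elements of this product form such a family in $V^{\mathbb P}$.
\end{proof}

\end{document}
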